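\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\B}{\mathcal{B}}
\DeclareMathOperator{\tr}{tr}

\title{Partition functions that are invariants of the cycle matroid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Goodall, Regts and Vena proved that the normalized number of homomorphisms from a graph $F$ to a fixed edge-weighted graph $G$ is determined by the cycle matroid of $F$ exactly when $G$ has a generously transitive automorphism group. We solve the same problem for all edge-colouring models, including the mixed ones, and hence for all graph parameters of exponentially bounded edge-connection rank. In the ordinary case the cycle matroid invariants are given by kernels of finite rank on compact manifolds with a generously transitive group action. In general the manifold is replaced by a homogeneous superspace.

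We then drop the normalization and assume invariance only on $2$-connected graphs of large girth. On connected graphs of minimum degree at least two, the partition function is then a finite sum of generously transitive ones and a term supported on circuits. This also strengthens the original theorem for finite target graphs.

\noindent\textbf{Keywords.} graph homomorphism, edge-colouring model, matroid invariant, weakly symmetric space

\noindent\textbf{M.S.C.} Primary 05C31, 05B35, 15A72; Secondary 05C60, 18M05, 53C30
\end{abstract}

\section{Introduction}

\subsection{Cycle matroid invariants and partition functions}

Graphs are finite, and loops and parallel edges are allowed. We write $c(F)$ for the number of components of $F$, and $\bullet$ for an isolated vertex. A graph is \emph{$2$-connected} if it is connected and loopless, has at least two edges, and has no cut vertex. A graph parameter is a \emph{cycle matroid invariant} on a class of graphs if it agrees on any two members of the class whose cycle matroids are isomorphic. When no class is named we mean all graphs.

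Let $G=G(a,B)$ be the weighted graph on $[n]$ with nonzero vertex weights $a_i$ and symmetric matrix $B$ of edge weights, and put
\[
\hom(F,G)=\sum_{\phi:V(F)\to[n]}\ \prod_{v\in V(F)}a_{\phi(v)}\prod_{uv\in E(F)}B_{\phi(u),\phi(v)}.
\]
A group action is \emph{generously transitive} if any two points are interchanged by some group element. De la Harpe and Jaeger~\cite{HJa} showed that $\hom(F,G)/n^{c(F)}$ is a cycle matroid invariant when $G$ is an unweighted graph with a generously transitive automorphism group, and asked for which $G$ this holds. Goodall, Regts and Vena~\cite[Theorem 1.2]{GRV} proved that the condition is necessary and sufficient for every $G(\mathbf 1,B)$ over a field of characteristic zero.

Many cycle matroid invariants are partition functions without being of this form. We work in the following setting. A \emph{model} is a triple $(A,\tau,W)$, where $A$ is a commutative superalgebra over $\C$ with unit, $\tau:A\to\C$ is an even linear form, and $W\in A\otimes A$ is even and fixed by the transposition $X\mapsto X^T$ of the two factors. Its \emph{partition function} is
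\begin{equation}\label{eq:Z}
Z(F)=\tau^{\otimes V(F)}\Big(\prod_{uv\in E(F)}W_{uv}\Big).
\end{equation}
Here $W_{uv}\in A^{\otimes V(F)}$ is $W$ placed in the factors $u$ and $v$; for a loop its two factors are multiplied together. We call the model, and $Z$, \emph{ordinary} if $A$ is purely even. Tensor products, transposition, symmetric algebras and traces are those of super vector spaces, and we suppress the signs that come from moving odd elements past each other.

The choice $A=\C^n$, $\tau=a$, $W=B$ gives $\hom(\,\cdot\,,G(a,B))$. In general, let $U\subseteq A$ be the smallest subspace with $W\in U\otimes U$, and pull $\tau$ back to a form $h$ on the symmetric algebra $S(U)$. The model $(S(U),h,W)$ has the same partition function. We call a model of this shape, with $U$ finite-dimensional and $W\in U\otimes U$ nondegenerate, an \emph{edge-colouring model}. For even $U$ these are the vertex models of de la Harpe and Jones~\cite{HJo}, and the passage just described is due to Szegedy~\cite{Sz}. For general $U$ one obtains the mixed partition functions of Regts and Sevenster~\cite{RS}. Whistler~\cite{Wh} has shown that these are exactly the graph parameters with value $1$ on the empty graph whose edge-connection matrices have exponentially bounded rank.

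\subsection{Generously transitive models}

Let a compact Lie group $K$ act smoothly and generously transitively on a compact manifold $\Omega$, which may be disconnected or finite. Let $W:\Omega\times\Omega\to\C$ be a continuous $K$-invariant kernel of finite rank, and let $\lambda\in\C^*$. Integrating against the invariant probability measure, we obtain the ordinary partition function
\begin{equation}\label{eq:compact}
Z(F)=\lambda^{|V(F)|}\int_{\Omega^{V(F)}}\prod_{uv\in E(F)}W(x_u,x_v)\,dx.
\end{equation}

\begin{example}\label{ex}\upshape
Let $O(2)$ act on the circle, and take $\lambda=1$ and $W(x,y)=\sum_{0<|j|<k}e^{ij(x-y)}$. Then \eqref{eq:compact} counts nowhere-zero integer $k$-flows, and for $k=2$ it counts Eulerian orientations. The latter is not $\hom(\,\cdot\,,G)$ for any finite weighted $G$, as its values $\binom{2m}{m}$ on $2m$ parallel edges are not a finite sum of exponentials.

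The generating function $\sum w^{|E'|}$ of the acyclic sets $E'\subseteq E(F)$ is another cycle matroid invariant. It is the partition function of a model on the exterior algebra with two generators, which has $OSp(1|2)$ symmetry~\cite{CJSSS}. For $w\ne0$ it is not ordinary, since its value $(1+w)^m-w^m$ on the circuit of length $m$ is not the trace of the $m$th power of a fixed matrix.
\end{example}

To include the second example we need an algebraic version of \eqref{eq:compact}. By a \emph{reductive supergroup} we mean an affine algebraic supergroup $\Gamma$ over $\C$, together with an element $\epsilon$ of order at most two inducing its parity automorphism, such that every rational module on which $\epsilon$ acts by parity is semisimple. Only such modules will be considered. A model $(A,\tau,W)$ is \emph{generously transitive} if $A$ is finitely generated, $\tau(1)\neq0$, and some reductive supergroup $\Gamma$ acts on the algebra $A$, preserving $\tau$ and $W$, in such a way that
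\begin{itemize}
\item[(T)] the only invariant ideals of $A$ are $0$ and $A$;
\item[(G)] every invariant element of $A\otimes A$ is fixed by transposition.
\end{itemize}
Condition (T) says that $\operatorname{Spec}A$ is a homogeneous superspace. For a permutation group acting on $\C^n$, conditions (T) and (G) are transitivity and generous transitivity.

\begin{theorem}\label{thm:normalized}
Let $Z$ be a partition function with $\lambda:=Z(\bullet)\neq0$. Then $Z(F)/\lambda^{c(F)}$ is a cycle matroid invariant if and only if $Z$ is the partition function of a generously transitive model. If $Z$ is ordinary, this is the case if and only if $Z$ has the form \eqref{eq:compact}.
\end{theorem}

Our main result needs no normalization and tests $Z$ only on connected matroids without short circuits.

\begin{theorem}\label{thm:main}
Let $Z$ be a partition function and let $g\geq1$. The following are equivalent.
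\begin{itemize}
\item[(a)] $Z$ is a cycle matroid invariant on $2$-connected graphs of girth greater than $g$.
\item[(b)] $Z$ is a cycle matroid invariant on connected graphs of minimum degree at least two.
\item[(c)] There are partition functions $Z_1,\dots,Z_s$ of generously transitive models, and finitely many integers $m_j$ and complex numbers $\theta_j$, such that every connected graph $F$ of minimum degree at least two satisfies
\[
Z(F)=\sum_{i=1}^sZ_i(F)+
\begin{cases}
\sum_j m_j\theta_j^{|E(F)|}&\text{if $F$ is a circuit,}\\
0&\text{otherwise.}
\end{cases}
\]
\end{itemize}
If $Z$ is ordinary, then in \textup{(c)} we may take each $Z_i$ of the form \eqref{eq:compact} and each $m_j$ positive.
\end{theorem}

For finite targets this gives the following. The components of $G(a,B)$ are defined by the nonzero entries of $B$, and $G(a,B)$ is \emph{twin-free} if the rows of $B$ are distinct.

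\begin{corollary}\label{cor}
Let $G=G(a,B)$ have weights in a field of characteristic zero, and suppose that $G$ is twin-free or that $a=\mathbf 1$. Let $g\ge1$. Then $\hom(\,\cdot\,,G)$ is a cycle matroid invariant on $2$-connected graphs of girth greater than $g$ if and only if every component of $G$ has a generously transitive automorphism group.
\end{corollary}

Theorem~\ref{thm:normalized} is proved in Section~\ref{sec:algebras}. The proof follows the plan of~\cite{GRV}, in which invariance under Whitney flips is turned into symmetry of invariant tensors. That plan uses flips in arbitrary graphs, including disconnected ones, so it does not give Theorem~\ref{thm:main}. In Section~\ref{sec:main} we use cyclic covers to pass to $2$-connected graphs of large girth, and we recover the homogeneous spaces from an algebra of two-terminal networks. Related earlier work includes the characterization of node-transitive graphons by Lov\'asz and Szegedy~\cite{LS15}, and the theorem of Cai and Govorov~\cite{CG} that homomorphism counts from simple graphs determine a twin-free weighted graph.

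\section{Graph algebras}\label{sec:algebras}

As in~\cite{FLS,GRV}, $\G_k$ is the set of graphs with $k$ distinct vertices labelled $1,\dots,k$, and $F_1\cdot F_2$ is formed by gluing along equal labels. For $F\in\G_2$, the graph $F^T$ has the two labels exchanged. A \emph{Whitney flip} replaces $F_1\cdot F_2$ by $F_1^T\cdot F_2$. It preserves the cycle matroid and the number of components.

Given a model and $F\in\G_k$, define $p(F)\in A^{\otimes k}$ as in \eqref{eq:Z}, but with $\tau$ applied at the unlabelled vertices only. Put $(x,y)=\tau(xy)$, and let $\langle\cdot,\cdot\rangle$ be the induced form on $A\otimes A$. For $F_1,F_2\in\G_2$ we have
\begin{equation}\label{eq:pairing}
p(F_1\cdot F_2)=p(F_1)p(F_2),\quad p(F_1^T)=p(F_1)^T,\quad \langle p(F_1),p(F_2)\rangle=Z(F_1\cdot F_2).
\end{equation}

We shall often use three consequences of semisimplicity for a reductive supergroup $\Gamma$. A surjection of modules is surjective on invariants. An invariant linear form that vanishes on the invariants is zero. A nondegenerate invariant bilinear form remains nondegenerate on the invariants.

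The next proposition supplies the group. For ordinary models, results of this kind are due to Draisma and Regts~\cite{DR}. The proof by semisimplification and Deligne's theorem is the method of Whistler~\cite{Wh}.

\begin{proposition}\label{prop:group}
For every edge-colouring model $(S(U'),h',W')$ there are an edge-colouring model $(S(U),h,W)$ with the same partition function, and a reductive supergroup $\Gamma$ acting on $U$ and preserving $h$ and $W$, such that each space
\[
(S^{d_1}U\otimes\dots\otimes S^{d_k}U)^\Gamma
\]
is spanned by the $p(F)$ with $F\in\G_k$ and vertex $i$ of degree $d_i$. If $h'$ vanishes in degree $d$, so does $h$. If $U'$ is even, then $U$ is even and $\Gamma$ is an ordinary reductive group.
\end{proposition}

\begin{proof}
Consider the category whose objects are the tensor powers of $U'$, and whose morphisms are spanned by the maps obtained, by composing and tensoring, from $W'$, its dual bilinear form, the homogeneous parts of $h'$, and permutations of factors. Let $\mathcal C$ be its completion under direct sums and summands. It is a rigid symmetric category with $\operatorname{End}(\mathbf 1)=\C$, embedded in finite-dimensional super vector spaces. So its morphism spaces are finite-dimensional, its nilpotent endomorphisms have trace zero, and each of its objects is annihilated by a Schur functor.

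By the first two properties, the quotient $\overline{\mathcal C}$ by the radical of the trace pairing is a semisimple symmetric tensor category (see \cite{AK} and \cite[Theorem 2.6]{EO}). Deligne's theorem~\cite{D} states that a finitely generated symmetric tensor category over $\C$ in which every object is annihilated by a Schur functor is the representation category of some pair $(\Gamma,\epsilon)$. We apply it to $\overline{\mathcal C}$, and let $U,h,W$ be the images of $U',h',W'$. The functor $\mathcal C\to\overline{\mathcal C}$ is symmetric monoidal and fixes scalars, so the partition function is unchanged.

The functor is also full. Hence $(U^{\otimes t})^\Gamma$ is spanned by the tensors of graphs with $t$ open edge ends. Take $t=d_1+\dots+d_k$ and project onto the product of the symmetric powers. This merges the open ends into $k$ labelled vertices, which proves the spanning statement.

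Zero morphisms are sent to zero, which gives the statement about $h$. If $U'$ is even, then some exterior power of $U'$ vanishes. The same is then true of $U$, so $U$ is even. Since $U$ generates $\overline{\mathcal C}$, all representations are even, and $\Gamma$ is an ordinary group.
\end{proof}

\begin{lemma}\label{lem:recognize}
Let a reductive supergroup $\Gamma$ act on a model $(A,\tau,W)$, where $A\ne0$ is finitely generated and $(\cdot,\cdot)$ is nondegenerate. If \textup{(G)} holds, then the model is generously transitive.
\end{lemma}

\begin{proof}
For $a\in A^\Gamma$, condition (G) gives $a\otimes1=1\otimes a$. So $A^\Gamma=\C1$. If $I\neq0$ is an invariant ideal, then $\tau(I)\neq0$ by nondegeneracy, and hence $\tau(I^\Gamma)\neq0$. Therefore $1\in I$ and $\tau(1)\neq0$.
\end{proof}

\begin{lemma}\label{lem:compact}
If a generously transitive model is ordinary and its group $\Gamma$ is an ordinary reductive group, then its partition function has the form \eqref{eq:compact}.
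\end{lemma}

\begin{proof}
The nilradical of $A$ and the ideal of a closed orbit are proper invariant ideals, so both are zero. Thus $A=\mathcal O(\Gamma/\Delta)$ with $\Gamma/\Delta$ affine, and $\Delta$ is reductive by Matsushima's criterion~\cite{M}. Choose maximal compact subgroups $L\subseteq\Delta$ and $K\subseteq\Gamma$ with $L\subseteq K$, and put $\Omega=K/L$. These subgroups are Zariski dense, so $A=\mathcal O(\Gamma)^L$. By the Peter--Weyl theorem, restriction embeds $A$ as a dense subalgebra of $C(\Omega)$.

Averaging over $K$ shows that $(A\otimes A)^\Gamma=(A\otimes A)^K$ is dense in $C(\Omega\times\Omega)^K$. By (G), every continuous invariant function on $\Omega\times\Omega$ is therefore symmetric. Such functions separate the orbits of a compact group, so $(x,y)$ and $(y,x)$ always lie in the same orbit. Finally, $\tau$ and $\tau(1)\int_\Omega$ are invariant forms that agree on $A^\Gamma=\C1$, so they are equal.
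\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:normalized}]
Suppose that $Z$ comes from a generously transitive model or has the form \eqref{eq:compact}. For $F\in\G_2$ the tensor $p(F)$ is invariant and hence symmetric. By \eqref{eq:pairing}, $Z$ is unchanged by flips. For $H_1,H_2\in\G_1$, the disjoint unions $(H_1\cdot H_2)\sqcup\bullet$ and $H_1\sqcup H_2$ differ by a flip, so $\lambda Z(H_1\cdot H_2)=Z(H_1)Z(H_2)$. Thus $Z/\lambda^{c}$ is unchanged by flips, by identifying two vertices in different components, and by adding an isolated vertex. By Whitney's theorem~\cite{W33}, these operations and their inverses connect any two graphs with isomorphic cycle matroids.

Conversely, suppose that $Z/\lambda^c$ is a cycle matroid invariant, so that $Z$ is unchanged by flips. Take the model given by Proposition~\ref{prop:group}, and let $A$ be the quotient of $S(U)$ by the radical of the form $h(xy)$. This radical is an invariant ideal, so $A$ carries a model with partition function $Z$ and nondegenerate form. For $F\in\G_2$, the invariant $p(F)-p(F)^T$ is orthogonal to $p(F')$ for every $F'\in\G_2$. These tensors span $(A\otimes A)^\Gamma$, so $p(F)=p(F)^T$, and (G) holds. Now apply Lemmas~\ref{lem:recognize} and~\ref{lem:compact}.
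\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

By Theorem~\ref{thm:normalized}, each $Z_i$ in (c) is a cycle matroid invariant on connected graphs. Among connected graphs, the circuits are recognized by their matroids. So (c) implies (b), and clearly (b) implies (a). We now assume (a) and prove (c).

Take an edge-colouring model for $Z$ and replace its form by zero in degrees $0$ and $1$. This does not affect graphs of minimum degree at least two. Apply Proposition~\ref{prop:group} to obtain $U,h,W$ and $\Gamma$. Put $S_+=\bigoplus_{d\geq1}S^dU$, and from now on let
\[
A=S_+/\{x\in S_+: h(xS_+)=0\}.
\]
This is a commutative superalgebra, possibly without unit, and it is a Noetherian $S(U)$-module. The invariant form $(x,y)=h(xy)$ on $A$ is nondegenerate and satisfies $(xy,z)=(x,yz)$. Let $A_{\le d}$ be the image of $S^1U\oplus\dots\oplus S^dU$, and write $W$ also for its image in $A\otimes A$.

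Call a labelled graph \emph{admissible} if its labelled vertices have degree at least one, its other vertices have degree at least two, and each component contains a label. For admissible $F\in\G_k$ we regard $p(F)$ as an element of $A^{\otimes k}$. It can be computed within $A$, because $h(x_1\cdots x_d)=(x_1\cdots x_{d-1},x_d)$ for $d\ge2$. A component without labels only contributes a scalar, and an unlabelled vertex of degree at most one gives zero. Hence $(A_{\le d}^{\otimes k})^\Gamma$ is spanned by the $p(F)$ with $F$ admissible and all labelled vertices of degree at most $d$.

An element $X\in(A\otimes A)^\Gamma$ acts on $A$ as an operator of finite rank, by the rule $(x,X(y))=\langle X,x\otimes y\rangle$. This operator determines $X$, and its adjoint is $X^T$. We write $X\circ Y$ for composition and $XY$ for the product in $A\otimes A$. They correspond to joining $2$-labelled graphs in series and in parallel. Moreover,
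\[
\langle X,Y\rangle=\tr(X\circ Y^T),\qquad \langle XY,Q\rangle=\langle X,YQ\rangle .
\]

\subsection{Covers and networks}

Suppose that each vertex of a graph $F$ carries an even linear form on a tensor power of $U$, with factors indexed by the edge ends at that vertex. Placing $W$ on each edge and applying these forms gives a number, the \emph{value} of $F$. A cover of $F$ inherits the forms, and so also has a value.

\begin{lemma}\label{lem:cover}
If $F$ is connected, has minimum degree at least two and has nonzero value, then some finite cover of $F$ is $2$-connected, has girth greater than $g$ and has nonzero value.
\end{lemma}

\begin{proof}
Choose a spanning tree $T$, and orient the remaining edges $e_0,\dots,e_r$. Form the cover $F_n$ from copies $T_i$ of $T$, for $i\in\mathbb Z_n$, by letting the lifts of $e_j$ run from $T_i$ to $T_{i+2^j}$. Arrange the copies around a circle. Exactly $2^j$ lifts of $e_j$ cross the gap between two consecutive copies. So there is an even transfer operator $R$ on $\bigotimes_jU^{\otimes2^j}$ such that $F_n$ has value $\tr R^n$ for every $n\ge1$. This is an integer combination of the $n$th powers of the nonzero eigenvalues of $R$. It is nonzero for $n=1$, since $F_1=F$, and hence for infinitely many $n$. Fix such an $n>2^{r+1}$.

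The graph $F_n$ is connected and loopless. Delete a vertex $v$, say from $T_0$. The trees $T_1,\dots,T_{n-1}$ remain joined to each other by lifts of $e_0$. Each component of $T_0-v$ contains a leaf of $T_0$. By the degree condition this leaf is an end of a lift of some $e_j$, which leads to another copy of $T$. So $F_n$ is $2$-connected.

A circuit of $F_n$ projects to a closed walk of the same length without backtracking, along which the signed sum of the shifts $2^j$ is divisible by $n$. Along a circuit of $F$ this sum is nonzero and has absolute value less than $n$. So the walk is not a circuit of $F$, and is longer than the girth of $F$. Thus $F_n$ has larger girth than $F$, and we may iterate.
\end{proof}

A \emph{network} is a graph $N\in\G_2$ that becomes $2$-connected when an edge is added between its labelled vertices. It is a \emph{$g$-network} if the resulting graph has girth greater than $g$. To \emph{split} a vertex is to distribute its edge ends between two new vertices, each receiving at least one. We use the following elementary facts.
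\begin{itemize}
\item[(N1)] Splitting a vertex of a $2$-connected graph into two labelled vertices gives a network. This is a $g$-network if the graph has girth greater than $g$.
\item[(N2)] Substituting a $g$-network for an edge of a $2$-connected graph of girth greater than $g$ gives another such graph.
\item[(N3)] Substituting $g$-networks for all edges of a network gives a $g$-network. So does joining a $g$-network in series with an edge.
\end{itemize}
Let $\J$ be the span of the $p(N)$ over all $g$-networks $N$. Let $\J_d$ be the span of those in which both labelled vertices have degree at most $d$. By (N3), $\J$ is closed under both products, and $\J_d$ is a finite-dimensional algebra under composition. Both spaces are closed under transposition.

\begin{lemma}\label{lem:test}
Let $c\in\C$ and $X\in\J$, and define a linear form on $A\otimes A$ by $\beta(x\otimes y)=c\,(x,y)+(x,X(y))$. If $\beta$ vanishes on $\J_d$, then it vanishes on $A_{\le d}\otimes A_{\le d}$.
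\end{lemma}

\begin{proof}
As $\beta$ is invariant, it suffices to show that $\beta(p(H))=0$ for each admissible $H\in\G_2$ whose labelled vertices have degree at most $d$. Identify these two vertices to a single vertex $v$. The resulting graph $F$ is connected and has minimum degree at least two. At $v$ place the form that multiplies the edge ends coming from label $1$, multiplies those coming from label $2$, and applies $\beta$ to the pair. Place $h$ at all other vertices. The value of $F$ is then $\beta(p(H))$.

Let $\tilde F$ be a $2$-connected cover of $F$ of girth greater than $g$, and fix one lift $\tilde v$ of $v$. At every other lift of $v$, expand $\beta$ by linearity. In each term, that lift either carries the form $h$, or is split into two vertices that carry $h$ and are joined by a $g$-network. By (N1) and (N2), every graph obtained in this way is $2$-connected of girth greater than $g$. Now split $\tilde v$ according to the two labels. By (N1) we obtain $g$-networks, and their labelled vertices have the same degrees as those of $H$. So the value of $\tilde F$ lies in $\beta(\J_d)=\{0\}$. By Lemma~\ref{lem:cover}, the value of $F$ is zero.
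\end{proof}

The elements $\Pi_d$ in the next lemma are bounded-degree versions of the contractors of Lov\'asz and Szegedy~\cite{LS09}.

\begin{lemma}\label{lem:J}
The following hold.
\begin{itemize}
\item[(i)] The form $\langle\cdot,\cdot\rangle$ is nondegenerate on $\J$, and every element of $\J$ is symmetric.
\item[(ii)] Under composition, $\J$ has a basis of mutually orthogonal idempotents $E_\alpha$, and $m_\alpha:=\langle E_\alpha,E_\alpha\rangle\neq0$.
\item[(iii)] For each $d$ there is $\Pi_d\in\J$ with $(x,\Pi_d(y))=(x,y)$ for all $x,y\in A_{\le d}$. Consequently no nonzero element of $A$ is orthogonal to all the spaces $M_\alpha:=E_\alpha(A)$.
\item[(iv)] We have $p(N)\in\J$ for every network $N$. In particular $W\in\J$.
\end{itemize}
\end{lemma}

\begin{proof}
Nondegeneracy is Lemma~\ref{lem:test} with $c=0$, applied for all $d$. If $N_1,N_2$ are $g$-networks, then $N_1\cdot N_2$ and $N_1^T\cdot N_2$ are $2$-connected, have girth greater than $g$, and differ by a flip. By (a) and \eqref{eq:pairing}, $p(N_1)-p(N_1)^T$ is orthogonal to $\J$, and so is zero. This proves (i).

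It follows that $X\circ Y=(X\circ Y)^T=Y\circ X$ in $\J$. If $X$ is nilpotent under composition, then so is every $X\circ Y$. Then $\langle X,Y\rangle=0$ for all $Y\in\J$, and $X=0$. Hence each $\J_d$ is a finite product of copies of $\C$. An idempotent of finite rank can be split only finitely often, so $\J$ has a basis as in (ii). This basis is orthogonal for $\langle\cdot,\cdot\rangle$, so $m_\alpha\neq0$ by (i).

Let $\Pi_d$ be the identity element of $\J_d$. For $c=1$ and $X=-\Pi_d$, the form in Lemma~\ref{lem:test} sends $Q\in\J_d$ to $\tr Q-\tr(\Pi_d\circ Q)=0$. This gives the first part of (iii). If $x$ is orthogonal to all $M_\alpha$, then for any $y$ and large $d$ we have $(x,y)=(x,\Pi_d(y))=0$, so $x=0$.

By (N3), $W\circ\Pi_d$ lies in $\J$, so it is symmetric. It lies in $A_{\le1}\otimes A$, and therefore in $A_{\le1}\otimes A_{\le1}$. For $x,y\in A_{\le d}$,
\[
(x,W(\Pi_d(y)))=(W(x),\Pi_d(y))=(W(x),y)=(x,W(y)).
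\]
Thus $W\circ\Pi_d-W$ is orthogonal to $A_{\le d}\otimes A_{\le d}$. For large $d$, no nonzero element of the finite-dimensional space $A_{\le1}$ is orthogonal to $A_{\le d}$. So $W=W\circ\Pi_d\in\J$. Substituting this expression for every edge of a network, and using (N3), proves (iv).
\end{proof}

\subsection{Decomposition into ideals}

Let $\B\subseteq A^\Gamma$ be the span of the $p(F)$ for which $F\in\G_1$ is a single loop or is $2$-connected. For a linear form $\chi$ on $\B$, put
\[
I_\chi=\{x\in A: bx=\chi(b)x\text{ for all }b\in\B\}.
\]
These are invariant ideals. Distinct ones are orthogonal and annihilate each other.

\begin{lemma}\label{lem:decompose}
Only finitely many $I_\chi$ are nonzero, $A$ is their direct sum, and each $M_\alpha$ is contained in one of them.
\end{lemma}

\begin{proof}
Let $b=p(F)$ be one of the generators of $\B$. Splitting the labelled vertex of $F$ gives a network $N$, and $b$ is the image of $p(N)$ under the multiplication $A\otimes A\to A$. Fix $x,y\in A$. For large $d$, Lemma~\ref{lem:J}(iii) gives
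\[
\big(x,(p(N)\Pi_d)(y)\big)=\big\langle\Pi_d,\,p(N)(x\otimes y)\big\rangle=(x,by),
\]
where $p(N)(x\otimes y)$ is the product in $A\otimes A$. The element $p(N)\Pi_d$ lies in $\J$, so it acts on $M_\alpha$ as a scalar $c_d$. For $y\in M_\alpha$ we therefore have $(x,by)=c_d\,(x,y)$ for all large $d$. Choosing $(x,y)\neq0$ shows that $c_d$ is eventually constant. Hence $b$ acts on $M_\alpha$ as a scalar, and $M_\alpha$ lies in some $I_\chi$.

The sum of the $I_\chi$ is direct and $A$ is Noetherian, so finitely many are nonzero. Consider the unital algebra of operators generated by the multiplications by elements of $\B$. Its members are self-adjoint, so by Lemma~\ref{lem:J}(iii) a member that vanishes on every $M_\alpha$ is zero. The algebra therefore embeds in a finite product of copies of $\C$. Thus it is simultaneously diagonalizable on $A$.
\end{proof}

Since $E_\alpha\in M_\alpha\otimes M_\alpha$, the space $\J$ is the orthogonal direct sum of the spaces $\J^\chi:=\J\cap(I_\chi\otimes I_\chi)$. Write $W=\sum_\chi W_\chi$ accordingly. Two edges that carry different $W_\chi$ and meet at a vertex contribute zero. Hence for connected admissible graphs $p(F)=\sum_\chi p_\chi(F)$, where $p_\chi$ is computed in $I_\chi$ with $W_\chi$ on every edge. In the same way,
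\begin{equation}\label{eq:sum}
Z(F)=\sum_\chi Z_\chi(F)
\end{equation}
for connected $F$ of minimum degree at least two. It remains to identify the summands.

A block of a graph is a loop, a bridge or a maximal $2$-connected subgraph. Call a block \emph{pendant} if it meets the union of the other blocks in exactly one vertex, and none of its other vertices is labelled. A connected graph in $\G_1$ with at least one edge and no pendant block is a single block. A connected graph in $\G_2$ with no pendant block is a network.

\begin{lemma}\label{lem:unital}
Suppose that $\chi\neq0$ and $I_\chi\neq0$. Then $I_\chi$ has a unit $e$, and with $\tau(x)=(x,e)$ the model $(I_\chi,\tau,W_\chi)$ is generously transitive. Its partition function agrees with $Z_\chi$ on connected graphs of minimum degree at least two.
\end{lemma}

\begin{proof}
Choose $b\in\B$ with $\chi(b)=1$. Its component $e$ in $I_\chi$ is an invariant unit, and $(x,y)=\tau(xy)$ on $I_\chi$. So $Z_\chi$ and $p_\chi$ are the maps belonging to this model, and we may extend them to all graphs. The algebra $I_\chi$ is generated by the image of $U$. By Lemma~\ref{lem:recognize} it suffices to verify (G).

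We first show that $p_\chi(F)\in\C e$ whenever $F\in\G_1$ is a single block. If $F$ is a loop or is $2$-connected, then $p_\chi(F)=p(F)e=\chi(p(F))e$. If $F$ is a bridge, then $p_\chi(F)=W_\chi(e)$, and we argue as follows.

The product of two networks is $2$-connected. Forgetting its second label, we see that $(XY)(e)\in\C e$ for all $X,Y\in\J^\chi$. Write $(XY)(e)=\kappa(X,Y)e$ and put $\lambda=(e,e)$. Pairing with $e$ gives
\[
\lambda\,\kappa(X,Y)=\langle XY,e\otimes e\rangle=\langle X,Y\rangle.
\]
By Lemma~\ref{lem:J}(iii) there is an $\alpha$ with $E_\alpha(e)\neq0$, and necessarily $E_\alpha\in\J^\chi$. Taking $X=Y=E_\alpha$ shows that $\lambda\ne0$. Every $Q\in\J$ satisfies $E_\alpha\circ Q=m_\alpha^{-1}\langle Q,E_\alpha\rangle E_\alpha$. Take $Q=XY$ and apply both sides to $e$. This gives
\[
\frac{\langle X,Y\rangle}{\lambda}=\frac{\langle XY,E_\alpha\rangle}{m_\alpha}=\frac{\langle XE_\alpha,Y\rangle}{m_\alpha}\qquad(X,Y\in\J^\chi).
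\]
The form is nondegenerate on $\J^\chi$, so $X=(\lambda/m_\alpha)XE_\alpha$ for all $X\in\J^\chi$. In particular,
\[
W_\chi(e)=(\lambda/m_\alpha)(W_\chi E_\alpha)(e)\in\C e,
\]
as required.

It follows that $p_\chi$ of a graph with a pendant block is a scalar multiple of $p_\chi$ of the graph with that block removed. So $p_\chi(F)\in\C e$ for every connected $F\in\G_1$. For connected $F\in\G_2$, the tensor $p_\chi(F)$ is a multiple of $p_\chi(N)$ for some network $N$, and is symmetric by Lemma~\ref{lem:J}. For a disconnected admissible $F\in\G_2$, the component of $p(F)$ in $I_\chi\otimes I_\chi$ is a multiple of $e\otimes e$. These tensors together span $(I_\chi\otimes I_\chi)^\Gamma$, so (G) holds.
\end{proof}

\begin{lemma}\label{lem:null}
The ideal $I:=I_0$ satisfies $I^2=0$.
\end{lemma}

\begin{proof}
A pendant block of an admissible graph is not a bridge, so it contributes an element of $\B$. Since $\B I=0$, the map $p_0$ vanishes on connected admissible graphs with a pendant block. Hence $I^\Gamma$ is the projection of $\B$ to $I$, and
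\begin{equation}\label{eq:null}
I^\Gamma I=0,\qquad (I\otimes I)^\Gamma=\J^0+I^\Gamma\otimes I^\Gamma.
\end{equation}

Let $I'$ be the sum of the nontrivial simple submodules of $I$. It is the orthogonal complement of $I^\Gamma$ in $I$. By \eqref{eq:null}, every invariant of $I'\otimes I'$ is the projection of an element of $\J^0$, and so is symmetric. We claim that no simple submodule $M\subseteq I'$ is orthogonal to itself. Otherwise, choose a simple submodule $M'\subseteq I'$ that is not orthogonal to $M$. Then $M'\cong M^*$ and $M\cap M'=0$, so $M\otimes M'$ contains an invariant that is not symmetric. This proves the claim. Note also that $(I^2,I^\Gamma)=(I,I^\Gamma I)=0$, so $I^2\subseteq I'$.

Next we show that $I$ is nilpotent. Let $\pi:S_+\to I$ be the projection, which is a homomorphism of algebras. For $d\ge2$ there is an invariant linear form $\eta_d$ on $S^dU$ such that $\eta_d(xy)=(\pi x,\pi y)$ for homogeneous $x,y\in S_+$ of total degree $d$. The ideal of $S(U)$ generated by $S_+^\Gamma$ is generated by finitely many homogeneous invariants $a_i$, say of degree at most $D$. For $d\geq D+2$, every invariant in $S^dU$ is thus a sum of terms $a_ixy$ with $x,y\in S_+$. The form $\eta_d$ vanishes on these terms, because $\pi a_i\in I^\Gamma$ annihilates $I$. So $\eta_d=0$ for $d\geq D+2$. This means that $I^{D+1}$ is orthogonal to $I$, and hence is zero.

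Suppose that $I^2\neq0$, and let $j\geq2$ be maximal with $I^j\neq0$. Then $I^j\subseteq I^2\subseteq I'$ and $(I^j,I^2)=(I^{j+1},I)=0$. So $I^j$ is a nonzero submodule of $I'$ that is orthogonal to itself, contrary to the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider \eqref{eq:sum}. By Lemma~\ref{lem:unital}, the summands with $\chi\neq0$ are partition functions of generously transitive models. By Lemma~\ref{lem:null}, the summand with $\chi=0$ vanishes if $F$ has a vertex of degree at least three. Otherwise $F$ is a circuit, of length $n$ say, and this summand is the trace of the $n$th power of the operator $W_0$. That trace is $\sum_jm_j\theta_j^n$, where the $\theta_j$ are the nonzero eigenvalues and the $m_j$ are their signed multiplicities. This proves (c).

If $Z$ is ordinary, we start from an even edge-colouring model. Then $A$ is even and $\Gamma$ is an ordinary group. So the $m_j$ are positive, and Lemma~\ref{lem:compact} applies to each of the models.
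\end{proof}

\subsection{Finite target graphs}

We use two results of~\cite{GRV}. By \cite[Theorem 2.1]{GRV} (see also~\cite{CG}), for twin-free $G$ the matrices $p(F)$ with $F\in\G_2$ span the space of all $\operatorname{Aut}(G)$-invariant matrices. By \cite[Lemma 3.1]{GRV}, merging the twins of $G(\mathbf 1,B)$ and adding their weights does not affect generous transitivity.

\begin{proof}[Proof of Corollary~\ref{cor}]
The weights generate a field that embeds in $\C$, so we may work over $\C$. For connected $F$, the number $\hom(F,G)$ is the sum of the corresponding numbers for the components of $G$. So sufficiency follows from Theorem~\ref{thm:normalized}.

For necessity we may assume that $G$ is twin-free, since merging twins preserves $\hom(\,\cdot\,,G)$, and twins with a nonzero row lie in the same component. Choose a polynomial $q$ divisible by $x^2$ with $q(B_{i,j})=B_{i,j}$ for all $i,j$. It expresses an edge as a linear combination of bundles of at least two parallel edges. Making this substitution on every edge, we deduce from Theorem~\ref{thm:main}(b) that $\hom(F_1\cdot F_2,G)=\hom(F_1^T\cdot F_2,G)$ for all $F_1,F_2\in\G_2$ with $F_1$ connected. The pairing on invariant matrices is nondegenerate, so the span $\mathcal K$ of the $p(F_1)$ with $F_1$ connected consists of symmetric matrices.

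For an orbit $O$ of $\operatorname{Aut}(G)$ on ordered pairs, let $1_O$ be its indicator matrix. The space $\mathcal K$ is closed under series composition, and under entrywise multiplication by any $p(F)$ with $F\in\G_2$. So $1_O\in\mathcal K$ as soon as some member of $\mathcal K$ is nonzero on $O$. Since $B\in\mathcal K$, this applies to the orbits of adjacent pairs.

Let $u=u_0,u_1,\dots,u_\ell=v$ be a path in $G$ with $\ell\ge1$, and let $O_i$ be the orbit of $(u_{i-1},u_i)$. The series composition of $1_{O_1},\dots,1_{O_\ell}$ lies in $\mathcal K$, and its $(u,v)$ entry is a positive integer times $a_{u_1}\cdots a_{u_{\ell-1}}$. Hence the indicator matrix of the orbit of $(u,v)$ lies in $\mathcal K$ and is symmetric. So some automorphism interchanges $u$ and $v$, and it preserves their component.
\end{proof}

\section{Concluding remarks}

Theorem~\ref{thm:main} is best possible in several respects. In (a), $2$-connectivity cannot be replaced by $3$-connectivity, because a simple $3$-connected graph is determined by its cycle matroid~\cite{W33}. Nothing of the kind in (b) or (c) can be concluded for graphs with a vertex of degree one, since the degree one part of an edge-colouring model can be changed freely without affecting (a).

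Every right-hand side in (c) occurs. Direct products of models give sums on connected graphs. An edge-colouring model whose form is concentrated in degree two, where it is $\theta$ times the form dual to $W$, takes the value $m\theta^n$ on the circuit of length $n$; here $m$ is the superdimension of $U$. A nonzero term of this kind cannot be absorbed into the $Z_i$. Indeed, put $\lambda_i=Z_i(\bullet)$. On $k$ copies of a circuit $C$ glued at one vertex, $\sum_iZ_i$ takes the value $\sum_i\lambda_i(Z_i(C)/\lambda_i)^k$. If this vanishes for all $k\geq2$, then it vanishes for $k=1$.

The manifolds in \eqref{eq:compact} are well understood. Give $\Omega$ an invariant Riemannian metric. Any two points of a component are then interchanged by an isometry, which says that the component is a weakly symmetric space in the sense of Selberg~\cite{BV}. These spaces are related to spherical varieties in~\cite{AV}, and the compact ones are classified in~\cite{Y}. We have not attempted a corresponding list of the superspaces satisfying (T) and (G).

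Finally, our results do not cover parameters whose edge-connection rank grows faster than exponentially. An example is the chromatic polynomial at a non-integer $q$. Its value $(q-1)^n+(q-1)(-1)^n$ on the circuit of length $n$ is not the trace of the $n$th power of a fixed even operator, so it is not of the form \eqref{eq:Z}. Describing the cycle matroid invariants among all parameters of finite edge-connection rank remains open.

\end{document}
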